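\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\bu}{\mathbf u}
\newcommand{\bH}{\mathbf H}
\newcommand{\bh}{\mathbf h}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\pa}{\partial}
\newcommand{\cv}{c_{\mathrm v}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\sG}{\mathsf G}
\newcommand{\sM}{\mathsf M}
\newcommand{\sP}{\mathsf P}
\DeclareMathOperator{\dv}{div}

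\begin{document}
\title[Full compressible non-resistive MHD near null-free equilibria]{Global well-posedness near every null-free equilibrium of the 2D full compressible viscous non-resistive magnetohydrodynamic system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the compressible, viscous, heat-conducting MHD system without resistivity on $\T^2$. Qiao, Sun, Wu and Xu proved global well-posedness for small $H^N$ perturbations, $N\ge5$, of the constant state with magnetic field $(0,1)$, under a zero-mean condition on the transverse field. We prove global well-posedness near every static equilibrium without vacuum or magnetic null points. This covers constant fields of any direction and stratified states of arbitrarily large amplitude. The perturbation has to be small only in $H^s$ for some $s>1$, and no zero-mean condition is imposed. Every higher Sobolev norm that is finite initially stays bounded, and the solution converges in that norm to an equilibrium. The statement is false for $s\le1$. Constant states are stable. Nonconstant ones are stable as long as the direction of the mean field is unchanged, whereas an arbitrarily small tilt carries the solution a distance of order one, to a nearly constant state. We also obtain optimal decay exponents, including the endpoint excluded in the earlier work.
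\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}
\subsection{Introduction}
We study a viscous, heat-conducting ideal gas of infinite electrical conductivity on $\T^2=\mathbb R^2/\mathbb Z^2$. Its density, velocity, temperature and magnetic field $U=(\rho,\bu,\Theta,\bH)$ satisfy
\begin{equation}\label{mhd}
\left\{\begin{aligned}
&D_t\rho+\rho\dv\bu=0,\\
&\rho D_t\bu-\cL\bu+\nabla q=\bH\cdot\nabla\bH,\qquad q=R\rho\Theta+\tfrac12|\bH|^2,\\
&\cv\rho D_t\Theta-\kappa\Delta\Theta+R\rho\Theta\dv\bu=\mathcal Q,\\
&D_t\bH+\bH\dv\bu=\bH\cdot\nabla\bu,\qquad \dv\bH=0.
\end{aligned}\right.
\end{equation}
Here $D_t=\pa_t+\bu\cdot\nabla$ and
\[
\cL=\mu\Delta+(\mu+\lambda)\nabla\dv,\qquad
\mathcal Q=\tfrac\mu2|\nabla\bu+(\nabla\bu)^T|^2+\lambda(\dv\bu)^2 .
\]
The constants obey $\mu,\kappa,\cv,R>0$ and $\mu+\lambda\ge0$, so that $\mathcal Q\ge0$. The density and the field are only transported and stretched, and any relaxation they undergo must come from their action on the velocity.

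\vskip .05in
\noindent\textbf{Known results.}
For the isentropic system in $\mathbb R^2$, Wu and Wu \cite{WW} constructed global solutions near a constant field. Zhu \cite{Zhu} reduced the hypothesis to smallness in $H^3$, using only dissipation that is square integrable in time; see Ding, Pan and Zhu \cite{DPZ} for the incompressible case in $H^2$. On $\T^2$, Wu and Zhu \cite{WZ} treated the isentropic system near the field $(0,1)$. Other periodic results assume a Diophantine background field \cite{WZhai,JLX,LXZ,QSWX3} or a symmetry of the data \cite{LLWX}.

The closest work is that of Qiao, Sun, Wu and Xu \cite{QSWX}. They consider \eqref{mhd} near $(1,\mathbf 0,1,(0,1))$, for perturbations that are small in $H^N$, $N\ge5$, and satisfy $\int H_1\,dx=0$. They prove global existence, a uniform $H^N$ bound and algebraic decay. The dissipation of the total pressure is central to their proof, and it is to ours.

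Nonconstant sheared fields have been studied for the incompressible system by Cai, Han and Zhao \cite{CHZ}, whose theorem on $\T^2$ again requires the transverse mean field to vanish; see also \cite{ND}.

\vskip .05in
\noindent\textbf{Motivation.}
The mean field is conserved, so the zero-mean condition fixes its direction. Without that condition the direction may be irrational with arbitrarily bad small divisors. There is then no uniform algebraic decay, and an argument based on time-integrable decay cannot work. Moreover, the constant state is only one member of an infinite-dimensional family of equilibria. We ask what happens to an unrestricted small perturbation of an arbitrary member of this family.

\vskip .05in
\noindent\textbf{Main contributions.}
\begin{itemize}
\item[(1)] \emph{All null-free equilibria.} The background may be a constant field of any direction, or a stratified state whose density and field have arbitrarily large variation.
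\item[(2)] \emph{No zero-mean condition.} Near a nonconstant equilibrium this produces global solutions that do not stay near their initial state.
\item[(3)] \emph{The whole range $s>1$.} Smallness is needed in one low norm only. Higher norms may be large, and the solution converges in each of them.
\item[(4)] \emph{Optimal decay exponents} for rational and Diophantine directions.
\end{itemize}

\subsection{Notations}
We write $\|\cdot\|_\sigma$ for the norm of $H^\sigma(\T^2)$, $\sigma\in\mathbb R$, and $\|f,g\|_\sigma^2=\|f\|_\sigma^2+\|g\|_\sigma^2$. Also $\langle k\rangle=(1+|k|^2)^{1/2}$, $\Lambda=\langle D\rangle$ and $\nabla^\perp=(-\pa_2,\pa_1)$. Constants may always depend on the physical constants and on the Sobolev indices.

An \emph{$H^s$-solution} on a time interval $I$ is a solution $U\in C(I;H^s)$ with $\rho>0$ and $(\bu,\Theta)\in L^2_{\rm loc}(I;H^{s+1})$. For $s>1$ it conserves mass, momentum, the energy
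\[
\mathsf E=\int\big(\cv\rho\Theta+\tfrac12\rho|\bu|^2+\tfrac12|\bH|^2\big)dx,
\]
and the mean field, which we write as
\[
\int\bH\,dx=b\,\bn,\qquad b>0,\quad|\bn|=1 .
\]
A direction is \emph{rational} if it is orthogonal to some $k\in\mathbb Z^2\setminus\{0\}$. The \emph{rest frame} is the Galilean frame in which $\int\rho\bu\,dx=0$.

\subsection{Main results}
A \emph{stratified equilibrium} with direction $\be$, $|\be|=1$, is a state $U_*=(\rho_*,\mathbf 0,\Theta_*,B_*\be)$, where $\Theta_*>0$ is constant and $\rho_*,B_*$ are positive continuous functions with
\[
\be\cdot\nabla\rho_*=\be\cdot\nabla B_*=0,\qquad R\rho_*\Theta_*+\tfrac12B_*^2=\text{const}.
\]
If $\be$ is irrational, $U_*$ is constant. If $\be$ is rational, $\rho_*$ may have any positive transverse profile.

\begin{theorem}\label{th1}
Let $s>1$ and let $U_*\in H^s$ be a stratified equilibrium. There is $\epsilon=\epsilon(s,U_*)>0$ such that every $U_0\in H^s$ with
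\begin{equation}\label{small}
\dv\bH_0=0,\qquad\|U_0-U_*\|_s\le\epsilon
\end{equation}
generates a unique global $H^s$-solution of \eqref{mhd}. The functions $\rho$, $\Theta$ and $\bn\cdot\bH$ have a positive lower bound independent of time.

If in addition $U_0\in H^N$ for a real $N\ge s$, then $U$ is an $H^N$-solution and
\begin{equation}\label{bound}
\sup_{t\ge0}\|\nabla U\|_{N-1}^2+\int_0^\infty\big(\|\nabla\bu,\nabla\Theta\|_N^2+\|\nabla q,\bn\cdot\nabla(\rho,\bH)\|_{N-1}^2\big)dt\le C\|\nabla U_0\|_{N-1}^2,
\end{equation}
where $C$ depends only on $U_*$ and on an upper bound for $\|U_0\|_N$. In the rest frame, $U(t)$ converges in $H^N$, as $t\to\infty$, to a stratified equilibrium $U_\infty$ with direction $\bn$.
\end{theorem}

The next two theorems concern these solutions, and $C$ has the same dependence as above.

\begin{theorem}\label{th2}
\textup{(i)} If $U_*$ is constant, then $\sup_{t\ge0}\|U(t)-U_*\|_N\le C\|U_0-U_*\|_N$.

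Let now $U_*$ be nonconstant, with direction $\be$, and let $\delta>0$. If $\epsilon$ is small enough in terms of $\delta$, the following hold.

\textup{(ii)} If $\bn=\be$, then $\sup_{t\ge0}\|U(t)-U_*\|_s\le\delta$ in the rest frame.

\textup{(iii)} If $\bn\ne\be$, then $\|\nabla U_\infty\|_{s-1}\le\delta$.

In particular, a stratified equilibrium is Lyapunov stable in $H^s$ if and only if it is constant.
\end{theorem}

\begin{theorem}\label{th3}
\textup{(i)} Suppose that $\gamma\ge0$, $c_0>0$, and $|\bn\cdot k|\ge c_0|k|^{-\gamma}$ for all $k\in\mathbb Z^2$ with $\bn\cdot k\ne0$. (For rational $\bn$ one can take $\gamma=0$.) Then, in the rest frame,
\begin{equation}\label{rate1}
\|U(t)-U_\infty\|_\sigma\le C(1+t)^{-\frac{N-\sigma}{2(1+\gamma)}}\|\nabla U_0\|_{N-1},\qquad0\le\sigma\le N .
\end{equation}
\textup{(ii)} If $\bn$ is rational and $N>2$, then
\begin{equation}\label{rate2}
\|\bn\cdot\nabla(\rho,\bH),\nabla\bu,\nabla\Theta,\nabla q\|_{\sigma-1}\le C(1+t)^{-\frac{N-\sigma+1}2}\|\nabla U_0\|_{N-1},\qquad1\le\sigma\le N .
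\end{equation}
In \textup{(i)} and \textup{(ii)}, $C$ depends also on $c_0$ and $\gamma$.

\textup{(iii)} The exponents are optimal. Let $U_*=(1,\mathbf 0,1,\bn)$, and suppose that $0<|\bn\cdot k|\lesssim|k|^{-\gamma}$ for infinitely many $k\in\mathbb Z^2$. Then there are $c>0$, nonconstant data $U_0^j\to U_*$ in $H^N$ with mean field $\bn$, and times $t_j\to\infty$ at which the reverse of \eqref{rate1} holds with $c$ in place of $C$. For rational $\bn$ the same is true of \eqref{rate2}.
\end{theorem}

\begin{remark}
The setting of \cite{QSWX} is $U_*=(1,\mathbf 0,1,\bn)$, $\bn=(0,1)$ and $s=N\ge5$. Their unknown $\Phi$ equals $\nabla q-R\rho\nabla\Theta$. For $l=0,\dots,N-3$ they show that the squared $H^{N-l-1}$ norm of $(\pa_2\rho,\pa_2\bH,\pa_2\bu,\dv\bu,\nabla\Theta,\Phi)$ is $O(t^{-l-\vartheta})$ for each $\vartheta<1$. Estimate \eqref{rate2} gives $\vartheta=1$ for every real $l\in[0,N-1]$. We do not reproduce their time-weighted integral bounds, and we do not claim that \eqref{rate2} is optimal for $\bu$, $\Theta$ or $q$ taken separately.
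\end{remark}

\begin{remark}
Every static solution in $H^s$ with $\rho,\Theta,|\bH|>0$ is a stratified equilibrium. Indeed, $\Theta$ is harmonic, hence constant. If $\varphi$ is the angle of $\bH$, then $\nabla\varphi$ is periodic and $\nabla q=\bH\cdot\nabla\bH=|\bH|^2\nabla^\perp\varphi$. Testing with $\nabla^\perp\varphi$ shows that $\varphi$ and $q$ are constant. Equilibria with null points are not treated here.
\end{remark}

\begin{remark}
Theorem \ref{th1} is false if the smallness in \eqref{small} is measured in $H^s$ with $s\le1$. For every $\mathbf c\ne0$ the functional $\chi\mapsto\mathbf c\cdot\nabla\chi(0)$ is unbounded in the $H^2$ norm. Hence there are smooth $\chi$, arbitrarily small in $H^2$, such that $\bH_0=\be+\nabla^\perp\chi$ vanishes at the origin. Null points are carried by the flow (see \eqref{cauchy}). So $\bH$ cannot converge in $H^N$, $N>1$, to the field of a stratified equilibrium.
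\end{remark}

\subsection{The stabilizing mechanism at the linear level}
Linearize at $(1,\mathbf 0,1,\bn)$, take the second axis along $\bn$, and call the perturbation $(\varrho,\bu,\theta,\bh)$. Since $\dv\bh=0$, one finds
\begin{equation}\label{lin}
\pa_t\bu-\cL\bu+R\nabla\theta+\nabla(R\varrho+h_2)+\nabla^\perp h_1=0,\qquad \pa_t(\varrho-h_2)+\pa_2u_2=0 .
\end{equation}
The force is elliptic in the pressure $R\varrho+h_2$ and the slope $h_1$, so both inherit the dissipation of $\bu$. The one remaining unknown is $\varrho-h_2$, the linearized ratio of mass to magnetic flux. Only its derivative along $\bn$ is dissipated, and its $k$-th Fourier mode needs a time of order at least $|k|^2/|\bn\cdot k|^2$ to relax.

\subsection{Difficulties and scheme of the proof}
The first difficulty is that we control $\nabla\bu$ only in $L^2$ in time. Every error term must therefore contain two dissipated factors. We take the magnetic flux function as a coordinate, so that transport acts only along field lines. The square root of the mass-to-flux ratio $m$ then solves a skew-adjoint equation. We rescale the usual symmetrizer so that this unknown has a constant weight. The result is an inequality of the form
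\[
\frac d{dt}\cE_s+c\,\cD_s\le C\,\cD_0,
\]
where $\int\cD_0\,dt$ is controlled by the entropy. It needs no smallness, only a bound in $H^s$ and lower bounds for $\rho$, $\Theta$ and $\bn\cdot\bH$.

The second difficulty is to maintain those bounds when a large equilibrium is tilted by a small angle $\alpha$, since the solution then moves far away. We show that on the time scale $\alpha^{-2}$ it follows a curve of equilibria, governed by the one-dimensional equation \eqref{slow}. That equation has a maximum principle and contracts to a constant. The monotonicity of the entropy prevents the solution from leaving the curve on any faster time scale. This step uses compactness, so $\epsilon$ is not explicit.

Several ingredients come from elsewhere. Level-set coordinates and potential energy were used for the porous media equation by Park \cite{Park} and by Bianchini, Jo, Park and Wang \cite{BJPW}. Bianchini, Crin-Barat, Shou and Wang \cite{BCSW} exploit the one-dimensional transport in such coordinates to reach a sharp Sobolev threshold. Lemma \ref{casimir} is an energy--Casimir argument \cite{HMRW}, and Lemma \ref{hidden} builds a compensating functional in the spirit of Kawashima \cite{Kaw}. The ellipticity of the equation for the angle of a steady planar Euler flow is used by Hamel and Nadirashvili \cite{HN}. Slow evolution through magnetostatic equilibria is a classical picture in plasma physics \cite{GH}.

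\section{Preliminaries}
We begin with the Sobolev product law, in a form that also yields commutator estimates. Frequencies range over $2\pi\mathbb Z^2$.

\begin{lemma}\label{tri}
If $\sigma_1+\sigma_2+\sigma_3>1$ and the sum of any two of the $\sigma_i$ is nonnegative, then
\[
\sum_{j+l=k}|\hat f(j)||\hat g(l)||\hat h(k)|\lesssim\|f\|_{\sigma_1}\|g\|_{\sigma_2}\|h\|_{\sigma_3}.
\]
\end{lemma}
\begin{proof}
By symmetry we may assume $|j|\le\min(|k|,|l|)$. Then $\langle k\rangle\approx\langle l\rangle$, and so $\langle j\rangle^{-\sigma_1}\langle l\rangle^{-\sigma_2}\langle k\rangle^{-\sigma_3}\lesssim\langle j\rangle^{-\sigma_1-\sigma_2-\sigma_3}$. The last sequence is square summable. Apply the Cauchy--Schwarz inequality in $l$ and then in $j$.
\end{proof}

Given $s>1$, we fix $\nu\in(0,1]$ such that
\[
s_0:=s-\nu>1 .
\]
\emph{In an estimate, a term in braces $\{\cdots\}$ is present only when $\sigma>s$.} A \emph{symbol of order $\sigma$} is a locally Lipschitz function $a$ on $\mathbb R^2$ with $a(-\xi)=\overline{a(\xi)}$ and $|a(\xi)|+\langle\xi\rangle|\nabla a(\xi)|\le A\langle\xi\rangle^\sigma$. Constants depend on $a$ only through $A$ and $\sigma$.

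\begin{lemma}\label{comm}
Let $i\in\{0,1\}$ and $\sigma\ge0$. Then
\begin{gather}
\|fg\|_{\sigma-i}\lesssim\|f\|_s\|g\|_{\sigma-i}+\{\|f\|_\sigma\|g\|_{s_0-i}\},\label{P1}\\
\|fg\|_0\lesssim\|f\|_{s-1}\|g\|_{1-\nu},\qquad\|fg\|_0\lesssim\|f\|_{s_0-1}\|g\|_1.\label{P2}
\end{gather}
If $\sigma\ge1$ and $a$ is a symbol of order $\sigma$, then also
\begin{align}
\|fg\|_{\sigma-1}&\lesssim\|f\|_{s-1}\|g\|_{\sigma-\nu}+\|f\|_{\sigma-\nu}\|g\|_{s-1},\label{P3}\\
\|[a(D),f]g\|_{-i}&\lesssim\|f\|_s\|g\|_{\sigma-\nu-i}+\{\|f\|_\sigma\|g\|_{s_0-i}\},\label{C1}\\
\|[a(D),f]g\|_0&\lesssim\|f\|_{s_0+1}\|g\|_{\sigma-1}+\|f\|_{\sigma+1}\|g\|_{s_0-1},\label{C2}\\
\|a(D)(fg)-fa(D)g-ga(D)f\|_1&\lesssim\|f\|_s\|g\|_{\sigma+1-\nu}+\{\|f\|_\sigma\|g\|_{s_0+1}\}.\label{C3}
\end{align}
\end{lemma}
\begin{proof}
We use duality and Lemma \ref{tri}, and list the exponents $(\sigma_1,\sigma_2,\sigma_3)$. Let $j,l$ be the frequencies of $f,g$.

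For \eqref{P1} with $\sigma\le s$, take $(s,\sigma-i,i-\sigma)$. For $\sigma>s$, use $\langle j+l\rangle^\sigma\lesssim\langle l\rangle^\sigma+\langle j\rangle^\sigma$ with $(s,-i,i)$ and $(0,s_0-i,i)$. The bounds \eqref{P2} are direct. Their proof gives \eqref{P3} after splitting $\langle j+l\rangle^{\sigma-1}$ in the same way.

Next,
\begin{equation}\label{symb}
|a(j+l)-a(l)|\lesssim\begin{cases}\langle j\rangle\langle l\rangle^{\sigma-1},&|j|\le|l|,\\ \langle j\rangle^\sigma,&|j|>|l|.\end{cases}
\end{equation}
For \eqref{C1}, take $(s-1,1-\nu-i,i)$ in the first region. In the second, take $(s-\sigma,\sigma-\nu-i,i)$ if $\sigma\le s$ and $(0,s_0-i,i)$ if $\sigma>s$. For \eqref{C2}, take $(s_0,0,0)$ and $(1,s_0-1,0)$. Finally, $\langle j+l\rangle|a(j+l)-a(l)-a(j)|$ is bounded by $\langle l\rangle$ times the right side of \eqref{symb}. So the proof of \eqref{C1} with $i=0$ gives \eqref{C3}.
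\end{proof}

We also use Moser's estimates \cite[Chapter 2]{BCD}. If $F$ is smooth and $f$ takes values in a fixed compact subset of its domain, then $\|F(f)\|_\sigma\le C(1+\|f\|_\sigma)$ for $\sigma\ge0$. For $\sigma>1$ the map $f\mapsto F(f)$ is Lipschitz in $H^\sigma$ on bounded sets of such $f$. The next lemma is also standard; compare \cite{IKT}.

\begin{lemma}\label{compo}
Let $s>1$, and let $X=\mathrm{id}+\xi$ be a diffeomorphism of $\T^2$ with $\xi$ periodic, $\|\nabla\xi\|_s\le K$ and $\det\nabla X\ge1/K$. For $0\le\sigma\le s+1$ one has $\|f\circ X^{\pm1}\|_\sigma\le C(K)\|f\|_\sigma$, and $f\circ X^{\pm1}\in H^\sigma$ depends continuously on $(f,\xi)\in H^\sigma\times H^{s+1}$.
\end{lemma}
\begin{proof}
For $\sigma\le1$, the bound follows by change of variables and interpolation, since $X$ is bi-Lipschitz. Continuity follows from the density of smooth $f$, since $H^{s+1}\subset C^1$. Both statements pass from $\sigma-1$ to $\sigma\le s+1$ by \eqref{P1} and the identities
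\[
\nabla(f\circ X)=((\nabla f)\circ X)\nabla X,\qquad\nabla(f\circ X^{-1})=(\nabla f\,(\nabla X)^{-1})\circ X^{-1}.\qedhere
\]
\end{proof}

Local existence follows from a contraction in Lagrangian coordinates, as in \cite{Dan}.

\begin{proposition}\label{local}
Let $s>1$, $\|U_0\|_s\le K$, $\rho_0\ge1/K$ and $\dv\bH_0=0$. Then \eqref{mhd} has a unique $H^s$-solution on an interval $[0,T]$, where $T>0$ depends only on $K$.
\end{proposition}
\begin{proof}
Let $X=\mathrm{id}+\xi$ be the flow of $\bu$ and let $v=(\bu,\Theta)\circ X$, so that $\xi=\int_0^t\bu\circ X$. The transport equations are equivalent to
\begin{equation}\label{cauchy}
\rho\circ X=\rho_0/\det\nabla X,\qquad\bH\circ X=(\nabla X)\bH_0/\det\nabla X .
\end{equation}
By Piola's identity, $\dv\bH=0$ is preserved and the other two equations become
\begin{equation}\label{lag}
\pa_tv-\rho_0^{-1}\mathcal Av=\rho_0^{-1}\big[\dv(G_1\nabla v+G_2)+G_3\nabla v+G_4\nabla v\nabla v\big].
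\end{equation}
Here $\mathcal A=\operatorname{diag}(\cL,\kappa\Delta/\cv)$ and the $G_i$ are smooth functions of $(\rho_0,\bH_0,v,\nabla\xi)$. The coefficient $G_1$ depends only on $\nabla\xi$ and vanishes with it.

Let $T\le1$ and $\mathcal X=C([0,T];H^s)\cap L^2(0,T;H^{s+1})$. If $\pa_tv-\rho_0^{-1}\mathcal Av=f$, then \eqref{P1} and \eqref{C1} give
\[
\|\rho_0\pa_t\Lambda^sv-\mathcal A\Lambda^sv\|_{-1}\le C(K)(\|f\|_{s-1}+\|v\|_{s+1-\nu}).
\]
Testing with $\Lambda^sv$, interpolation and Gronwall's inequality yield
\[
\|v\|_{\mathcal X}\le C(K)(\|v(0)\|_s+\|f\|_{L^2H^{s-1}}).
\]
The linear problem is thus solvable by the method of continuity, deforming $\rho_0$ to $1$.

We have $\sup_t\|\nabla\xi\|_s\le T^{1/2}\|v\|_{\mathcal X}$ and $\|v\|_{L^2H^{s+1-\nu}}\le T^{\nu/2}\|v\|_{\mathcal X}$. By \eqref{P1}, \eqref{P3} and Moser's estimates, the right side of \eqref{lag} maps any fixed ball of $\mathcal X$ into $L^2H^{s-1}$ with size and Lipschitz constant $O(T^{\nu/2})$. For small $T$ there is a unique fixed point, and Lemma \ref{compo} turns it into an $H^s$-solution.

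Conversely, let $U$ be any $H^s$-solution. Apply Lemma \ref{compo} to the flows of mollifications of $\bu$ and pass to the limit. For short times this gives $\|\xi\|_{s+1}\lesssim\int_0^t\|\bu\|_{s+1}$. Hence $v\in\mathcal X$ solves \eqref{lag}, and uniqueness follows.
\end{proof}

\section{A priori estimates}\label{sec3}
For a state with $\rho,\Theta,\bn\cdot\bH>0$, put
\[
[U]_s=\|U\|_s+\big\|\big(\rho^{-1},\Theta^{-1},(\bn\cdot\bH)^{-1}\big)\big\|_{L^\infty}.
\]
In this section $s>1$, and $U$ is an $H^s$-solution on $[0,T)$ such that
\begin{equation}\label{HK}
\int\rho\bu\,dx=0,\qquad[U(t)]_s\le K\quad(0\le t<T).
\end{equation}
The number $K$ is arbitrary. Constants may depend on $K$, but not on $T$ or $\bn$.

\subsection{Reformulation in flux coordinates}
Take positively oriented Cartesian axes with the second one along $\bn$. This rotates the period lattice and affects no constant. Write $\bH=\nabla^\perp\psi$ with $\psi-bx_1$ periodic. The induction equation says that $\nabla^\perp D_t\psi=0$. We normalize $\psi$ so that $D_t\psi=0$ and so that $\psi-bx_1$ has mean zero at $t=0$.

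Since $\pa_{x_1}\psi=H_2>0$, the map $x\mapsto y=(\psi/b,x_2)$ is a diffeomorphism of $\T^2$, of class $C^1$ in $(t,x)$. Its inverse is $X(t,y)=(y_1+\eta(t,y),y_2)$ with $\eta$ periodic, and Lemma \ref{compo} applies to it.

\emph{From now on functions, derivatives and norms refer to $y$, unless $x$ is indicated.} Put
\[
J=b/H_2,\qquad\beta=H_1/H_2,\qquad m=\rho J .
\]
The chain rule gives
\begin{equation}\label{chain}
\begin{gathered}
\nabla\eta=(J-1,\beta),\qquad dx=J\,dy,\qquad\nabla_x=(J^{-1}\pa_1,\ \pa_2-\beta J^{-1}\pa_1),\\
\bH\cdot\nabla_x=H_2\pa_2,\qquad D_t=\pa_t+u_2\pa_2 .
\end{gathered}
\end{equation}
The equations for $\rho$ and $H_2$, and the relation $D_tx_1=u_1$, yield
\begin{equation}\label{mass}
\pa_tm+\pa_2(mu_2)=0,\qquad D_t\eta=u_1 .
\end{equation}
Let $\Pi$ be the orthogonal projection onto the Fourier modes with $\bn\cdot k=0$. By \eqref{mass} and $\int m\bu\,dy=0$,
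\begin{equation}\label{cons}
\Pi m\quad\text{and}\quad\int m\eta\,dy\quad\text{are independent of $t$}.
\end{equation}

Define the time-dependent constants
\[
\bar\Theta=\frac{\int m\Theta\,dy}{\int m\,dy},\qquad\bar q=\int\big(R\bar\Theta\rho+\tfrac12|\bH|^2\big)dy,
\]
and the unknowns
\begin{gather*}
z=2\sqrt m,\qquad p=R\bar\Theta\rho+\tfrac12|\bH|^2-\bar q,\qquad\theta=\Theta-\bar\Theta,\\
w=(z,p,\beta),\qquad v=(\bu,\theta),\qquad V=(p,\beta,v),\qquad W=(z,V).
\end{gather*}
Then $q=\bar q+p+R\rho\theta$. The functions $p$, $\beta$ and $mv$ have mean zero, so Poincar\'e's inequality applies to $V$. We recover $\rho=m/J$ and $\bH=b(\beta,1)/J$ as smooth functions of $(w,\bar\Theta,\bar q)$, because $J$ is the positive root of
\begin{equation}\label{root}
(\bar q+p)J^2-R\bar\Theta mJ-\tfrac12b^2(1+\beta^2)=0 .
\end{equation}
Let $\sM=\pa(\rho,\bH)/\pa w$ be the corresponding invertible Jacobian matrix, and let $\sM_H$ consist of its last two rows. The letter $\sG$ denotes any smooth scalar or matrix function of $(\rho,\bH,\bar\Theta,b)$ on the set where $\rho,H_2,\bar\Theta,b>0$. By Moser's estimate, $\|\sG\|_\sigma\lesssim\|U\|_\sigma$.

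The condition $\dv_x\bH=0$ gives $\bH\cdot\nabla_x\bH=-H_2^2\nabla_x^\perp\beta$. Together with $R\bar\Theta\pa_2\rho=\pa_2p-\bH\cdot\pa_2\bH$, this shows that
\begin{equation}\label{constr}
\pa_2(\rho,\bH,z)=\sG\nabla(p,\beta).
\end{equation}
In particular, the stratified equilibria are exactly the states with $V=0$. System \eqref{mhd} becomes
\begin{align}
&D_tw+\mathsf B\nabla\bu=(0,\ R\rho\bar\Theta'-\bar q',\ 0),\label{E1}\\
&\rho D_t\bu-\cL_x\bu+\nabla_xp+R\nabla_x(\rho\theta)=H_2\sM_H\pa_2w=-H_2^2\nabla_x^\perp\beta,\label{E2}\\
&\cv\rho D_t\theta-\kappa\Delta_x\theta=\mathcal Q-R\rho\Theta\dv_x\bu-\cv\rho\bar\Theta'.\label{E3}
\end{align}
Here $\mathsf B$ is the coefficient of type $\sG$ defined, for every vector field $\mathbf f$, by
\begin{equation}\label{defB}
\sM\mathsf B\nabla\mathbf f=(\rho\dv_x\mathbf f,\ \bH\dv_x\mathbf f-H_2\pa_2\mathbf f).
\end{equation}
The first component of $\mathsf B\nabla\mathbf f$ is $\frac12z\pa_2f_2$. So the first equation in \eqref{E1} reads
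\begin{equation}\label{Ez}
\pa_tz+\cT z=0,\qquad\cT g:=\tfrac12u_2\pa_2g+\tfrac12\pa_2(u_2g),
\end{equation}
and $\cT$ is skew-symmetric in $L^2$.

For $\sigma\ge0$, the dissipation at level $\sigma$ is
\[
\cD_\sigma=\|\pa_2z\|_{\sigma-1}^2+\|p,\beta\|_\sigma^2+\|v\|_{\sigma+1}^2 .
\]
We have $D_t(\rho,\bH)=\sG\nabla\bu$ and $\cv\bar\Theta'\int\rho\,dx=\int(\mathcal Q-R\rho\Theta\dv_x\bu)\,dx$. With \eqref{P1}, \eqref{P2} and \eqref{constr}, these imply
\begin{equation}\label{coef}
\begin{gathered}
|\bar\Theta'|+|\bar q'|+\|\pa_tw\|_0\lesssim\|\bu\|_1,\qquad\|\pa_t\sG\|_{s-1}\lesssim1,\\
\|D_t\sG\|_{L^\infty}+\|\pa_2\sG\|_{s_0-1}+\|\beta\|_{L^\infty}\lesssim\cD_{s_0}^{1/2}.
\end{gathered}
\end{equation}

\subsection{The dissipation for $p$ and $\beta$}
The second form of the force in \eqref{E2} is elliptic in $(p,\beta)$. The next lemma turns this into a dissipation estimate.

\begin{lemma}\label{hidden}
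Let $(\check\bu,\check p,\check\beta)\in C_tH^1\cap H^1_tL^2$, with $\check p$ and $\check\beta$ of mean zero, satisfy
\[
\rho\pa_t\check\bu+\nabla_x\check p+H_2^2\nabla_x^\perp\check\beta=g .
\]
There is a time-dependent bilinear form $\cK$ with $|\cK|\lesssim\|\check\bu\|_0\|\check p,\check\beta\|_0$ and
\[
\cK'+c\|\check p,\check\beta\|_0^2\le C\big(\|g\|_{-1}^2+\|\check\bu\|_0^2+\|\check\bu\|_0\|\pa_t(\check p,\check\beta)\|_{-1}\big).
\]
\end{lemma}
\begin{proof}
Let $\phi_1,\phi_2$ be the mean-zero solutions of
\[
\int H_2^2\nabla_x\phi_1\cdot\nabla_xf\,J\,dy=\int\check\beta f\,dy,\qquad\int\nabla_x\phi_2\cdot\nabla_xf\,J\,dy=\int\check pf\,dy\qquad(f\in H^1).
\]
These equations are uniformly elliptic. Their coefficients are bounded in $H^s$, hence in $W^{1,r}$ for some $r>2$. By $H^2$ regularity, $\|\phi_1\|_2\lesssim\|\check\beta\|_0$ and $\|\phi_2\|_2\lesssim\|\check p\|_0$. Differentiating the equations in time, and using \eqref{P2} and \eqref{coef}, we get
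\[
\|\pa_t\phi_i\|_1\lesssim\|\pa_t(\check p,\check\beta)\|_{-1}+\|\check p,\check\beta\|_0 .
\]
For $0<\delta\le1$ set $\zeta=J(\nabla_x^\perp\phi_1+\delta\nabla_x\phi_2)$ and $\cK=\int\rho\check\bu\cdot\zeta\,dy$. Then $\|\zeta\|_1\lesssim\|\check p,\check\beta\|_0$, and $\|\pa_t(\rho\zeta)\|_0$ obeys the same bound as $\|\pa_t\phi_i\|_1$. Since $\int\nabla_x\check p\cdot\nabla_x^\perp\phi_1\,dx=0$,
\[
\cK'+\|\check\beta\|_0^2+\delta\|\check p\|_0^2=\int\big(g\cdot\zeta+\check\bu\cdot\pa_t(\rho\zeta)\big)dy-\delta\int JH_2^2\nabla_x^\perp\check\beta\cdot\nabla_x\phi_2\,dy .
\]
After an integration by parts, the last term is at most $C\delta\|\check\beta\|_0\|\check p\|_0$. Fix $\delta$ small and use Young's inequality.
\end{proof}

\subsection{Basic entropy estimate}
Let $S(U)=\int\rho(\cv\log\Theta-R\log\rho)\,dx$. We call a stratified equilibrium $\tilde U$ a \emph{comparison state} for $U$ if it has the same mass, mean field and energy as $U$, and if either $\tilde m=\Pi m$ or $\tilde U$ is constant. In a difference such as $U-\tilde U$, each state is written in its own flux coordinates.

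\begin{lemma}\label{casimir}
If $\tilde U$ is a comparison state for $U$ and $[U]_s,[\tilde U]_s\lesssim1$, then
\[
\|U-\tilde U\|_0^2\lesssim S(\tilde U)-S(U)\lesssim\|V\|_0^2+\|m-\tilde m\|_0^2 .
\]
\end{lemma}
\begin{proof}
For a constant $\vartheta>0$ put
\[
\mathsf h(\Theta)=\Theta-\vartheta\log\Theta,\qquad\mathsf f(m,J)=R\vartheta m\log\frac mJ+\frac{b^2}{2J}.
\]
Both functions are uniformly convex on compact sets of positive arguments, and $\mathsf h$ is minimal at $\vartheta$. Since the masses and energies agree,
\begin{equation}\label{rel}
\vartheta\big(S(\tilde U)-S(U)\big)=\int\Big(\frac{m|\bu|^2}2+\frac{b^2\beta^2}{2J}+\cv m\big(\mathsf h(\Theta)-\mathsf h(\tilde\Theta)\big)+\mathsf f(m,J)-\mathsf f(\tilde m,\tilde J)\Big)dy .
\end{equation}
Write $m_1=m-\tilde m$ and $J_1=J-\tilde J$. Then $\int J_1=0$ by \eqref{chain}. Also $\int\mathsf f_m(\tilde m,\tilde J)\,m_1=0$, in both cases of the definition.

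Take $\vartheta=\tilde\Theta$. Then $-\mathsf f_J(\tilde m,\tilde J)$ is the constant total pressure of $\tilde U$. The linear terms in the Taylor expansion at $\tilde U$ integrate to zero, and convexity gives the lower bound.

Take instead $\vartheta=\bar\Theta$. Then $\mathsf h(\Theta)-\mathsf h(\tilde\Theta)\le\mathsf h(\Theta)-\mathsf h(\bar\Theta)\lesssim\theta^2$, and $\mathsf f_J(m,J)=-\bar q+O(|V|)$. Expanding at $(m,J)$ gives
\begin{align*}
\int\big(\mathsf f(m,J)-\mathsf f(\tilde m,\tilde J)\big)&\le\int\big(\mathsf f_m(m,J)-\mathsf f_m(\tilde m,\tilde J)\big)m_1+\int\big(\mathsf f_J(m,J)+\bar q\big)J_1-c\|J_1\|_0^2\\
&\le C\big(\|m_1\|_0^2+\|V\|_0^2\big).
\end{align*}
Inserting this in \eqref{rel} gives the upper bound.
\end{proof}

\begin{lemma}\label{basic}
The entropy $S(U(t))$ is nondecreasing. There is $\cK_0$ with $|\cK_0|\lesssim\|V\|_0^2$ such that, for all small $\delta>0$,
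\begin{equation}\label{ent}
(S-\delta\cK_0)'\ge c\delta\cD_0 .
\end{equation}
If $\tilde U$ is a comparison state for $U_0$ with $[\tilde U]_s\lesssim1$, there is a function $F(t)$ with
\begin{equation}\label{F}
F'+c\cD_0\le0,\qquad\|U-\tilde U\|_0^2\lesssim F\lesssim\|V\|_0^2+\|m-\tilde m\|_0^2 .
\end{equation}
\end{lemma}
\begin{proof}
Since $\mathcal Q\ge0$ and $\int\mathcal Q\,dx\ge\mu\int|\nabla_x\bu|^2dx$,
\[
S'=\int\Big(\frac{\mathcal Q}\Theta+\kappa\frac{|\nabla_x\Theta|^2}{\Theta^2}\Big)dx\ge c\|v\|_1^2 .
\]
Apply Lemma \ref{hidden} to $(\bu,p,\beta)$, with $g=\cL_x\bu-\rho u_2\pa_2\bu-R\nabla_x(\rho\theta)$. By \eqref{P1} and \eqref{constr}, we have $\|g\|_{-1}\lesssim\|v\|_1$ and $\|\pa_2z\|_{-1}\lesssim\|p,\beta\|_0$. With \eqref{coef} this gives $\cK_0'+c\cD_0\le C\|v\|_1^2$, and \eqref{ent} follows.

By the conservation laws, $\tilde U$ is a comparison state at all times. Put $F=S(\tilde U)-S(U)+\delta\cK_0$. Since $\|V\|_0\lesssim\|U-\tilde U\|_0$, Lemma \ref{casimir} gives \eqref{F} for a fixed small $\delta$.
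\end{proof}

\subsection{Higher-order energy estimates}
Let $\sigma\ge1$, and let $a$ be a symbol of order $\sigma$ with $a(0)=0$. Write $f^a=a(D)f$ and
\[
\cD^a=\|\pa_2z^a\|_{-1}^2+\|p^a,\beta^a\|_0^2+\|v^a\|_1^2\lesssim\cD_\sigma,\qquad\cR_\sigma=\cD_{\sigma-\nu}+\{\|U\|_\sigma^2\cD_{s_0}\}.
\]
We fix a real even function $\chi\in C_c^\infty(\mathbb R^2)$ that equals $1$ near the origin.

\begin{lemma}\label{high}
Let $U$ be an $H^{\max(s,\sigma)}$-solution satisfying \eqref{HK}. There are continuous functions of time $\cE^a\approx\|W^a\|_0^2$ and $\cG^a\approx\|V^a\|_0^2$ such that, in the sense of distributions,
\begin{align}
\frac d{dt}\cE^a+c\cD^a&\le C\big(\cR_\sigma+\cD_{s_0}\cE^a+(\cD_{s_0}\cD_\sigma\cE^a)^{1/2}\big),\label{MI}\\
\frac d{dt}\cG^a+c\cD^a&\le C\big(\cR_\sigma+\cD_{s_0}\cG^a+(\cD_{s_0}\cD_\sigma\cG^a)^{1/2}+\|\pa_2z^a\|_{-1}^2\big).\label{MI2}
\end{align}
\end{lemma}
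\begin{proof}
Both functionals will be bounded quadratic forms on $L^2$, independent of $a$, evaluated at $W^a$. So we may replace $a$ by $\chi(\xi/L)a(\xi)$ and let $L\to\infty$ in the integrated inequalities. Thus $W^a$ is a trigonometric polynomial with coefficients in $H^1_t$, and all the calculations below are justified.

\textbf{Step 1. The equations for $W^a$.} Let $O_i$ denote any term whose $H^i$ norm is $\lesssim\cR_\sigma^{1/2}$. Let $\mathcal N$ denote any term whose $L^2$ norm is $\lesssim(\cD_{s_0}\cD_\sigma)^{1/2}$. We claim that
\begin{align}
&(\pa_t+\cT)w^a+\mathsf B\nabla\bu^a=(\pa_2O_1,O_0,O_0)+\mathcal N,\label{A1}\\
&\rho\pa_t\bu^a-\cL_x\bu^a+\nabla_xp^a=H_2\sM_H\pa_2w^a+O_{-1}=-H_2^2\nabla_x^\perp\beta^a+O_{-1},\label{A2}\\
&\cv\rho\pa_t\theta^a-\kappa\Delta_x\theta^a=O_{-1},\label{A3}\\
&\pa_2z^a=\sG\nabla(p^a,\beta^a)+O_{-1}.\label{A4}
\end{align}
Applying $a(D)$ to \eqref{Ez} gives
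\[
(\pa_t+\cT)z^a+\tfrac12z\pa_2u_2^a=-\tfrac12\pa_2\big((zu_2)^a-zu_2^a-u_2z^a\big)-\tfrac12[a(D),u_2]\pa_2z-\tfrac12u_2^a\pa_2z .
\]
By \eqref{C3}, \eqref{C2} and \eqref{P2}, the right side is $\pa_2O_1+\mathcal N$. For $g=p$ or $\beta$,
\[
(D_tg)^a-(\pa_t+\cT)g^a=[a(D),u_2]\pa_2g-\tfrac12(\pa_2u_2)g^a=\mathcal N
\]
by \eqref{C2}. Moreover $[a(D),\mathsf B]\nabla\bu=O_0$ by \eqref{C1}, and $(R\rho\bar\Theta'-\bar q')^a=R\rho^a\bar\Theta'=O_0$ by \eqref{coef}. This proves \eqref{A1}.

Next divide \eqref{E2} and \eqref{E3} by $\rho$ and apply $a(D)$, which annihilates $\bar\Theta'$. By \eqref{P1} and \eqref{P3}, the terms
\[
u_2\pa_2v,\qquad\sG\nabla(\rho\theta),\qquad\Theta\sG\nabla\bu,\qquad\sG\nabla\bu\nabla\bu
\]
have $H^{\sigma-1}$ norm $\lesssim\cR_\sigma^{1/2}$, so they contribute $O_{-1}$. The force terms have the form $\sG g$, with $g$ one of $\nabla p$, $\nabla\beta$, $\pa_2z$. For these, $[a(D),\sG]g=O_{-1}$ by \eqref{C1}. Applied to \eqref{constr}, the same bound gives \eqref{A4}. The diffusion terms are sums of expressions $\sG_1\pa(\sG_2\pa v)$. Their commutators with $a(D)$ are
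\[
[a(D),\sG_1]\pa(\sG_2\pa v)+\sG_1\pa\big([a(D),\sG_2]\pa v\big)=O_{-1}
\]
by \eqref{C1} and \eqref{P1}. Multiplication by $\rho$ is bounded on $H^{-1}$, so \eqref{A2} and \eqref{A3} follow.

\textbf{Step 2. The symmetrizer.} Define the positive definite matrix
\[
\sP=\omega\,\sM^T\operatorname{diag}(R\bar\Theta/\rho,1,1)\,\sM,
\]
where the positive scalar $\omega$, of type $\sG$, is chosen so that $\sP_{11}=1$. We claim that
\begin{equation}\label{Pstruct}
\sP_{11}=1,\qquad|\sP_{12}|+|\sP_{13}|\lesssim|\beta| .
\end{equation}
It suffices to show that $\sP_{12}=\sP_{13}=0$ when $\beta=0$. In that case the first column $(\varrho,\bh)$ of $\sM$, which leaves $p$ and $\beta$ unchanged, satisfies $h_1=0$ and $R\bar\Theta\varrho+H_2h_2=0$. Each other column $(\varrho',\bh')$ leaves $m$ unchanged, so $\varrho'/\rho=h_2'/H_2$. Hence $R\bar\Theta\varrho\varrho'/\rho+\bh\cdot\bh'=0$, which proves \eqref{Pstruct}.

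By \eqref{defB} and the definition of $p$,
\begin{equation}\label{PB}
\sP w^a\cdot\mathsf B\nabla\bu^a=\omega\big(p^a\dv_x\bu^a-H_2\sM_Hw^a\cdot\pa_2\bu^a\big).
\end{equation}

\textbf{Step 3. The energy inequality.} Put
\[
E=\int\big(\sP w^a\cdot w^a+\omega\rho|\bu^a|^2+\cv\omega\rho|\theta^a|^2\big)dy,\qquad Z=\cR_\sigma+\cD_{s_0}E+(\cD_{s_0}\cD_\sigma E)^{1/2}.
\]
Integration by parts gives
\[
\frac d{dt}\int\sP w^a\cdot w^a=2\int\sP w^a\cdot(\pa_t+\cT)w^a+\int(D_t\sP)w^a\cdot w^a .
\]
Because $D_t\sP_{11}=0$, the last integral contains no multiple of $|z^a|^2$. By \eqref{coef} it is bounded by $C\cD_{s_0}^{1/2}\|w^a\|_0\|p^a,\beta^a\|_0\lesssim Z$.

Insert \eqref{A1}. Test the first form of \eqref{A2} with $\omega\bu^a$, and \eqref{A3} with $\omega\theta^a$. We estimate the resulting terms in three groups.

\emph{Diffusion and weights.} After integration by parts, the diffusion terms produce a dissipation of at least $c\|v^a\|_1^2$. Derivatives of the coefficients, including $\pa_t(\omega\rho)$, give errors bounded by
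\[
C\big(\|(\nabla\sG)v^a\|_0+\|(\pa_t\sG)v^a\|_0\big)\|v^a\|_1\lesssim\|v^a\|_{1-\nu}\|v^a\|_1\lesssim(\cR_\sigma\cD^a)^{1/2}.
\]

\emph{Coupling terms.} By \eqref{PB}, these add up to a multiple of
\[
\int\omega\dv_x(p^a\bu^a)\,dy-\sum_{i,j}\int\omega H_2(\sM_H)_{ij}\,\pa_2(u_i^aw_j^a)\,dy .
\]
Integrate by parts. The first integral is bounded by $C\|p^a\|_0\|\bu^a\|_{1-\nu}\lesssim(\cR_\sigma\cD^a)^{1/2}$. The second is bounded by $C\|\pa_2\sG\|_{s_0-1}\|\bu^a\|_1\|w^a\|_0\lesssim Z$.

\emph{Remainders.} The terms $O_{-1}$ contribute at most $C(\cR_\sigma\cD^a)^{1/2}$. So does $\pa_2O_1$, since $|\int z^a\pa_2O_1|\le\|\pa_2z^a\|_{-1}\|O_1\|_1$. By \eqref{Pstruct}, the terms $O_0$ contribute at most
\[
C\cR_\sigma^{1/2}\big(\|p^a,\beta^a\|_0+\|\beta\|_{L^\infty}\|z^a\|_0\big)\lesssim(\cR_\sigma\cD^a)^{1/2}+Z .
\]
The terms $\mathcal N$ contribute at most $CZ$.

Altogether,
\begin{equation}\label{Eineq}
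E'+c\|v^a\|_1^2\le C(\cR_\sigma\cD^a)^{1/2}+CZ .
\end{equation}

\textbf{Step 4. Adding the hidden dissipation.} Apply Lemma \ref{hidden} to the second form of \eqref{A2}. Here $\|g\|_{-1}\lesssim\|\bu^a\|_1+\cR_\sigma^{1/2}$, and \eqref{A1} gives
\[
\|\pa_t(p^a,\beta^a)\|_{-1}\lesssim\|p^a,\beta^a\|_0+\|\bu^a\|_1+\cR_\sigma^{1/2}+(\cD_{s_0}\cD_\sigma)^{1/2}.
\]
With \eqref{A4}, we obtain $\cK'+c\cD^a\le C\|v^a\|_1^2+CZ$. For a fixed small $\delta$, the functional $\cE^a=E+\delta\cK$ therefore satisfies \eqref{MI}, by \eqref{Eineq} and Young's inequality.

To prove \eqref{MI2}, repeat Step 3 with $w^a$ replaced by $(0,p^a,\beta^a)$ and add the same $\delta\cK$. There are two changes. The first form of \eqref{A2} acquires the error $\sG\pa_2z^a$, which contributes $C\|\pa_2z^a\|_{-1}\|\bu^a\|_1$. The first component on the right of \eqref{A1} becomes $\frac12z\pa_2u_2^a$. By \eqref{Pstruct} it contributes $C\|\beta\|_{L^\infty}\|p^a,\beta^a\|_0\|\bu^a\|_1\lesssim(\cD_{s_0}\cD_\sigma\cG^a)^{1/2}$. This proves the lemma.
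\end{proof}

\section{Proof of Theorem \ref{th1}}
The passage to the rest frame changes $\bu_0$ by a constant of size $O(\epsilon)$. We may therefore assume from now on that the momentum vanishes.

\subsection{Uniform boundedness of the highest-order energy}
\begin{proposition}\label{unif}
Let $N\ge s>1$, and let $U$ be an $H^N$-solution on $[0,T)$ satisfying \eqref{HK}. Then
\begin{equation}\label{unifb}
\sup_{t<T}\|\nabla U\|_{N-1}^2+\int_0^T\cD_N\,dt\le C\|\nabla U_0\|_{N-1}^2,
\end{equation}
where $C$ depends only on $K$ and on a bound for $\|U_0\|_N$. In the variable $x$, estimate \eqref{bound} holds on $[0,T)$.
\end{proposition}
\begin{proof}
Let $\tilde U$ be the constant comparison state. Its temperature is at least $\bar\Theta(0)$, because $\int|\bH|^2dx\ge b^2$. So $[\tilde U]_s\lesssim1$, and \eqref{F} with Poincar\'e's inequality gives
\[
\int_0^T\cD_0\,dt\lesssim F(0)\lesssim\|\nabla U_0\|_0^2 .
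\]
Let $\cE_\sigma$ be the functional $\cE^a$ for $a=|\xi|^\sigma$. Then $\cE_\sigma\approx\|\nabla W\|_{\sigma-1}^2$ and $\cD^a\approx\cD_\sigma$. By \eqref{root} and Moser's estimate, $\|U\|_\sigma^2\lesssim1+\cE_\sigma$. In \eqref{MI}, use Young's inequality and the interpolation inequality $\cD_{\sigma-\nu}\le\delta\cD_\sigma+C_\delta\cD_0$. Since $\cE_s\lesssim1$, we find
\[
\cE_s'+c\cD_s\le C\cD_0,\qquad\cE_N'+c\cD_N\le C\cD_s(1+\cE_N).
\]
The first inequality gives $\int_0^T\cD_s\lesssim\|\nabla U_0\|_{s-1}^2$. The second, with Gronwall's inequality, gives
\[
\sup_{t<T}\cE_N+\int_0^T\cD_N\lesssim\cE_N(0)+\|\nabla U_0\|_{s-1}^2 .
\]
Thus $U$ is bounded in $H^N$. The chain rule and \eqref{P1} then give $\cE_N\approx\|\nabla U\|_{N-1}^2$, and \eqref{unifb} follows.

Now $\nabla X$ is bounded in $H^N$. By Lemma \ref{compo}, the $H^\sigma$ norms in $x$ and in $y$ are equivalent for $0\le\sigma\le N+1$. For $1\le\sigma\le N$, Lemma \ref{tri} gives $\|\beta\,\pa_1U\|_{\sigma-1}\lesssim\|\beta\|_\sigma\|U\|_N$. With \eqref{chain}, \eqref{constr} and $q=\bar q+p+R\rho\theta$, we obtain
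\begin{equation}\label{back}
\|\pa_{x_2}(\rho,\bH),\nabla_x\bu,\nabla_x\Theta,\nabla_xq\|_{\sigma-1}\le C\|V\|_\sigma,\qquad1\le\sigma\le N .
\end{equation}
This gives \eqref{bound}.
\end{proof}

\subsection{The slow motion along equilibria}
It remains to show that a bound of the form \eqref{HK} persists. Fix $s$ and $U_*$ as in Theorem \ref{th1}, and fix $s'\in(1,s)$. The point of the next result is that $K_0$ does not depend on $K$.

\begin{proposition}\label{trap}
There is $K_0\ge[U_*]_{s'}$, depending only on $U_*$, with the following property. Let $U^j$ be $H^s$-solutions on $[0,T_j]$ with zero momentum. Suppose that $U_0^j\to U_*$ in $H^s$, and that $[U^j(t)]_{s'}\le K$ for all $j$, $t$ and some $K$. Then
\[
\limsup_{j\to\infty}\,[U^j(T_j)]_{s'}\le K_0 .
\]
If $U_*$ is nonconstant and all the mean fields have direction $\be$, then $U^j(T_j)\to U_*$ in $H^{s'}$ in flux coordinates.
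\end{proposition}
\begin{proof}
Apply Proposition \ref{unif} with $(s',s)$ in place of $(s,N)$. It gives
\begin{equation}\label{seqb}
\sup_{t\le T_j}\|U^j\|_s+\int_0^{T_j}\cD_s^j\,dt\le C(K).
\end{equation}
If $U_*$ is constant, it also gives $\|\nabla U^j(T_j)\|_{s-1}\to0$. The conservation laws then imply $U^j(T_j)\to U_*$ in $H^s$, and we are done. So let $U_*$ be nonconstant. Its direction $\be$ is then rational. We pass to subsequences freely.

\textbf{Step 1. The slow time.} Write each $U^j$ in its own flux coordinates. The mean fields $b_j\bn_j$ converge to the mean field $b\be$ of $U_*$. By Lemma \ref{compo}, $U_0^j\to U_*$ in $H^s$ in these coordinates as well. Conversely, a state in flux coordinates determines the state in $x$ up to a translation, and by the same lemma $[\,\cdot\,]_{s'}$ is continuous under $H^{s'}$ convergence in flux coordinates.

Let $(\be',\be)$ be a positively oriented orthonormal frame. Put $r=\be'\cdot y$ and $\alpha_j=\bn_j\cdot\be'\to0$. Let $\Pi_*$ be the average along $\be$. Its range consists of the periodic functions of $r$, and on these $\pa_2=\bn_j\cdot\nabla$ acts as $\alpha_j\pa_r$. Hence \eqref{mass} and \eqref{seqb} give
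\begin{equation}\label{equi}
\|\Pi_*m^j(t)-\Pi_*m^j(t')\|_0\le C|\alpha_j|\,|t-t'|^{1/2}.
\end{equation}
We may assume that $U^j(T_j)\to U^\sharp$ in $H^{s'}$ and that $\alpha_j^2T_j\to\tau_*\in[0,\infty]$. The state $U^\sharp$ has the mass, mean field and energy of $U_*$.

Suppose that $\tau_*=0$. Then $\Pi_*m^\sharp=m_*$ by \eqref{equi}, so $U_*$ is a comparison state for $U^\sharp$. The entropy is nondecreasing, so $S(U^\sharp)\ge S(U_*)$. Lemma \ref{casimir} gives $U^\sharp=U_*$. This settles the case $\tau_*=0$ and proves the last assertion of the proposition.

From now on $\tau_*>0$, so $\alpha_j\ne0$ for large $j$. We use the time variable $\tau=\alpha_j^2t$.

\textbf{Step 2. The limit equation.} By \eqref{seqb}, $\int\cD_s^j\,d\tau\le C\alpha_j^2$. So we may assume that $V^j(\tau)\to0$ for almost every $\tau<\tau_*$. By \eqref{equi} and the Arzel\`a--Ascoli theorem, $\Pi_*m^j(\tau)\to m(\tau)$ in $H^{s'}$, locally uniformly on $[0,\tau_*)$, and $m(0)=m_*$.

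For almost every $\tau$, each $H^{s'}$ limit point of $U^j(\tau)$ has $V=0$. It is thus a stratified equilibrium with mass-to-flux ratio $m(\tau)$ and with the mean field and energy of $U_*$. By Lemma \ref{casimir} there is at most one such equilibrium. Call it $U^\tau$. Then
\begin{equation}\label{ae}
U^j(\tau)\to U^\tau\ \text{in }H^{s'},\qquad S(U_*)\le S(U^\tau)\le S(U^\sharp)\qquad\text{for a.e. }\tau<\tau_* .
\end{equation}
Let $\Theta(\tau)$ and $q(\tau)$ be the temperature and total pressure of $U^\tau$. By \eqref{root}, its Jacobian is
\begin{equation}\label{jj}
J=\mathsf j(m,\tau):=\frac{R\Theta m+\sqrt{R^2\Theta^2m^2+2qb^2}}{2q},\qquad\int J\,dy=1 .
\end{equation}

The functions $\bu^j/\alpha_j$ are bounded in $L^2_\tau H^{s+1}$, and $(q^j-\bar q^j)/\alpha_j$ is bounded in $L^2_\tau L^2$. We may assume that $u_2^j/\alpha_j$ converges weakly. Let $\mathsf u(\tau,r)$ be the image of its limit under $\Pi_*$.

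Let $\phi(\tau,r)$ be smooth, with compact support in $0<\tau<\tau_*$. Testing \eqref{mass} with $\phi$ and passing to the limit gives $\pa_\tau m+\pa_r(m\mathsf u)=0$. Next test the $\bn_j$-component of the momentum equation with $\phi/\alpha_j$. Omitting the index $j$, we get
\[
\iint\Big(m\frac{u_2}\alpha D_t\phi-\mu J\,\nabla_x\frac{u_2}\alpha\cdot\nabla_x\phi+J\,\frac{q-\bar q-(\mu+\lambda)\dv_x\bu}\alpha\,\pa_{x_2}\phi-\frac{b^2}J\pa_r\phi\Big)dy\,d\tau=0 .
\]
Here $D_t\phi=\alpha^2\pa_\tau\phi+\alpha u_2\pa_r\phi\to0$ uniformly. By \eqref{chain} and \eqref{ae}, $\nabla_x\phi\to(J^{-1}\pa_r\phi,0)$ boundedly and almost everywhere, and the other coefficients converge in the same sense. The limit is
\[
\iint J^{-1}(\mu\pa_r\mathsf u+b^2)\,\pa_r\phi\,dy\,d\tau=0 .
\]
So $\mu\pa_r\mathsf u+b^2=c(\tau)J$, and integration in $y$ shows that $c(\tau)=b^2$. We have found
\begin{equation}\label{slow}
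\pa_\tau m+\pa_r(m\mathsf u)=0,\qquad\mu\,\pa_r\mathsf u=b^2\big(\mathsf j(m,\tau)-1\big),\qquad m(0)=m_* .
\end{equation}

\textbf{Step 3. Bounds independent of $K$.} Since $\mathsf u\in L^2_\tau C^1$, it has a $C^1$ flow $\Gamma_\tau$, and
\begin{equation}\label{push}
m(\tau,\Gamma_\tau(r))\,\Gamma_\tau'(r)=m_*(r).
\end{equation}
Along every characteristic, $\ell=\log m$ therefore solves the same scalar equation
\begin{equation}\label{ode}
\frac{d\ell}{d\tau}=-\frac{b^2}\mu\big(\mathsf j(e^\ell,\tau)-1\big).
\end{equation}
Its flow $\Psi_\tau$ preserves order, so $\log\max m$ and $\log\min m$ are solutions too. The function $\mathsf j$ increases in $m$ and $\int J=1$. Hence $\mathsf j(\min m,\tau)\le1\le\mathsf j(\max m,\tau)$, and it follows that
\[
\min m_*\le m\le\max m_* .
\]
In the rest of this step, constants depend only on $U_*$. Conservation of energy bounds $\Theta(\tau)$ from above. The inequalities $S(U^\tau)\ge S(U_*)$ and $\rho\log\rho\ge-1$ bound it from below by a positive constant. At a point where $J=1$ we have $q=R\Theta m+b^2/2$, so $q(\tau)$ is also bounded from above and below.

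Consequently, on $I=[\log\min m_*,\log\max m_*]$ the right side of \eqref{ode} has bounded $\ell$-derivatives of every order, and its first derivative is at most $-c<0$. Thus $0<\Psi_\tau'\le e^{-c\tau}$ on $I$. Each higher derivative of $\Psi_\tau$ solves a linear equation with the same damping, whose source is a polynomial in the lower derivatives with bounded coefficients. By induction, all derivatives of $\Psi_\tau$ are bounded on $I$, uniformly in $\tau$.

By Moser's estimate, $m(\tau)\circ\Gamma_\tau=\exp\Psi_\tau(\log m_*)$ is bounded in $H^s$. By \eqref{push}, $\Gamma_\tau'$ is bounded in $H^s$ and bounded below. Lemma \ref{compo} now bounds $m(\tau)$ in $H^s$. Using \eqref{jj} and Lemma \ref{compo} once more, we get
\begin{equation}\label{K0}
[U^\tau]_s\le K_0,\qquad\log\frac{\max m(\tau)}{\min m(\tau)}\le Ce^{-c\tau}\qquad\text{for a.e. }\tau<\tau_*,
\end{equation}
with $K_0$ depending only on $U_*$. We may take $K_0\ge[U_*]_s$.

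\textbf{Step 4. Identification of $U^\sharp$.} Let $\tau\uparrow\tau_*$ along a sequence on which \eqref{ae} and \eqref{K0} hold and $U^\tau$ converges in $H^{s'}$. The limit $\tilde U$ is a stratified equilibrium with $[\tilde U]_{s'}\le K_0$ and $S(\tilde U)\le S(U^\sharp)$. If $\tau_*<\infty$, then $\tilde m=\Pi_*m^\sharp$ by \eqref{equi}. If $\tau_*=\infty$, then $\tilde U$ is constant by \eqref{K0} and \eqref{jj}. In both cases $\tilde U$ is a comparison state for $U^\sharp$, and Lemma \ref{casimir} gives $U^\sharp=\tilde U$. Hence $[U^\sharp]_{s'}\le K_0$.
\end{proof}

\subsection{Global existence and convergence}
\begin{proof}[Proof of Theorem \ref{th1}]
\textbf{Step 1. Global existence.} We claim that, for small $\epsilon$, the maximal $H^s$-solution satisfies $[U(t)]_{s'}<2K_0$ throughout its lifespan. Otherwise there are data $U_0^j\to U_*$ and first times $T_j$ with $[U^j(T_j)]_{s'}=2K_0$. This contradicts Proposition \ref{trap} with $K=2K_0$.

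Proposition \ref{unif}, with base index $s'$, now bounds the $H^N$ norm of the maximal $H^N$-solution for every $N\ge s$ such that $U_0\in H^N$. By Proposition \ref{local} that solution is global and unique. The lower bounds and \eqref{bound} follow. From here on, \eqref{HK} holds on $[0,\infty)$ with $s$ replaced by $N$.

\textbf{Step 2. Convergence in flux coordinates.} Choose $t_j\to\infty$ such that $\cD_0(t_j)\to0$ and $U(t_j)$ converges in $H^{s'}$, say to $\tilde U\in H^N$. Then $\tilde V=0$, so $\tilde U$ is a stratified equilibrium. By \eqref{cons},
\begin{equation}\label{limit}
\tilde m=\Pi\tilde m=\Pi m_0 .
\end{equation}
Thus $\tilde U$ is a comparison state. The function $F$ in \eqref{F} is nonincreasing and $F(t_j)\to0$. Hence $U(t)\to\tilde U$ in $L^2$.

The symbols $a_L=|\xi|^N(1-\chi(\xi/L))$ are of order $N$, uniformly in $L\ge1$. By \eqref{MI}, $\frac d{dt}\cE^{a_L}\le C\cD_N$. For every $T$, therefore,
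\[
\limsup_{L\to\infty}\ \sup_{t\ge T}\|W^{a_L}(t)\|_0^2\le C\int_T^\infty\cD_N\,dt .
\]
The right side tends to zero as $T\to\infty$. Together with the convergence in $L^2$, this shows that $W(t)$ converges in $H^N$. By \eqref{root}, so does $U(t)$.

\textbf{Step 3. Return to $x$.} We have $\nabla\eta=(J-1,\beta)$, and $\int m\eta\,dy$ is conserved. Hence $\eta(t)$ converges in $H^{N+1}$ to some $\eta_\infty$ with $\pa_2\eta_\infty=0$, and
\begin{equation}\label{eta}
\|\eta(t)-\eta_\infty\|_1\lesssim\|U(t)-\tilde U\|_0 .
\end{equation}
Let $X_\infty=(y_1+\eta_\infty,y_2)$. By Lemma \ref{compo}, the solution converges in $H^N$, in the variable $x$, to the stratified equilibrium $U_\infty=\tilde U\circ X_\infty^{-1}$.
\end{proof}

\section{Proofs of Theorems \ref{th2} and \ref{th3}}
\subsection{Stability and instability}
\begin{proof}[Proof of Theorem \ref{th2}]
(i) We work in $x$. Conservation of mass, mean field, momentum and energy, together with Poincar\'e's inequality, gives
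\[
\Big|\int U(t)\,dx-U_*\Big|\lesssim\|U_0-U_*\|_0+\|\nabla U(t)\|_0 .
\]
Now use \eqref{bound}.

(ii) Let $U_0^j\to U_*$ in $H^s$ with $\bn_j=\be$, and let $T_j\ge0$ be arbitrary. We must show that $U^j(T_j)\to U_*$ in $H^s$. By Proposition \ref{trap}, this holds in $H^{s'}$ in flux coordinates. Then \eqref{ent} gives $\int_0^{T_j}\cD_0^j\to0$, and interpolation with \eqref{seqb} gives $\int_0^{T_j}\cD_{s_0}^j\to0$.

Apply \eqref{MI} with $\sigma=s$ and $a_L=|\xi|^s(1-\chi(\xi/L))$. Since $\cR_s=\cD_{s_0}$,
\[
\|a_L(D)W^j(T_j)\|_0^2\le C\|a_L(D)W^j(0)\|_0^2+o(1)\qquad(j\to\infty),
\]
uniformly in $L$. As $W^j(0)$ converges in $H^s$, so does $W^j(T_j)$. By \eqref{chain} and \eqref{cons}, $\eta^j(T_j)\to\eta_*$ in $H^{s+1}$. Lemma \ref{compo} transfers the convergence to $x$.

(iii) The Fourier support of $m_*$ lies on the line $\be\cdot k=0$. If $\bn$ is close to $\be$ but different from it, then $\Pi m_*$ is constant. By \eqref{limit},
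\[
\|\nabla\tilde m\|_{s-1}=\|\nabla\Pi(m_0-m_*)\|_{s-1}\le\|m_0-m_*\|_s,
\]
which tends to zero with $\epsilon$ by Lemma \ref{compo}. By \eqref{root}, $\tilde U$ is a smooth function of $\tilde m$ and of parameters that range over a compact set. Hence $\|\nabla U_\infty\|_{s-1}\lesssim\|\nabla\tilde m\|_{s-1}$, which proves (iii).

Adding a small constant transverse field to a nonconstant $U_*$ puts us in case (iii). So $U_*$ is unstable, even modulo translations.
\end{proof}

\subsection{Decay estimates and their optimality}
\begin{proof}[Proof of Theorem \ref{th3}]
Put $I_N=\|\nabla U_0\|_{N-1}$; we may assume $I_N>0$.

(i) Let $\tilde U$ be the limit in flux coordinates. Since $m-\tilde m=(1-\Pi)m$, the hypothesis on $\bn$ and \eqref{unifb} give
\[
\|m-\tilde m\|_{-1-\gamma}\lesssim\|\pa_2m\|_{-1}\lesssim\cD_0^{1/2},\qquad\|m-\tilde m\|_N\lesssim I_N .
\]
Also $\|V\|_0\lesssim\min(\cD_0^{1/2},I_N)$. By interpolation and \eqref{F},
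\[
F\lesssim\cD_0^{\vartheta}I_N^{2(1-\vartheta)},\qquad\vartheta=\frac N{N+1+\gamma}.
\]
So $f=F/I_N^2$ satisfies $f'+cf^{1+(1+\gamma)/N}\le0$ and $f(0)\lesssim1$. Therefore
\begin{equation}\label{dec0}
\|U(t)-\tilde U\|_0^2+\int_t^\infty\cD_0\,dt'\lesssim F(t)\lesssim I_N^2(1+t)^{-\frac N{1+\gamma}}.
\end{equation}
All convex combinations of $X(t)$ and $X_\infty$ satisfy the hypotheses of Lemma \ref{compo}. Integrating along the segment between them and using \eqref{P2}, we get
\[
\|U_\infty\circ X(t)-U_\infty\circ X_\infty\|_0\lesssim\|\nabla U_\infty\|_{s-1}\|\eta(t)-\eta_\infty\|_1 .
\]
With \eqref{eta} and \eqref{dec0}, this proves \eqref{rate1} for $\sigma=0$. Interpolation with \eqref{bound} gives the remaining $\sigma$.

(ii) Now $\gamma=0$. Interpolating between \eqref{dec0} and \eqref{unifb} gives
\begin{equation}\label{tails}
\int_t^\infty\cD_\sigma\,dt'\lesssim I_N^2(1+t)^{-(N-\sigma)},\qquad0\le\sigma\le N .
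\end{equation}
Since $N>2$, we may use Lemma \ref{high} with $s=N$ and $\nu=1$. Then $s_0=N-1$, and $\cR_\sigma=\cD_{\sigma-1}$ for $1\le\sigma\le N$.

First take $a=i\xi_2\langle\xi\rangle^{\sigma-1}$, so that $\cE^a\approx\|\pa_2W\|_{\sigma-1}^2\lesssim\cD_\sigma$. Fix $t\ge1$. On $[t/2,t]$, inequality \eqref{MI} and Young's inequality give
\[
(\cE^a)'\le C\big(\cD_{\sigma-1}+t^{-1}\cD_\sigma+t\,\cD_{N-1}\cE^a\big).
\]
By \eqref{tails}, $t\int_{t/2}^t\cD_{N-1}\lesssim1$. Apply Gronwall's inequality from $t'$ to $t$ and average over $t'\in[t/2,t]$. This gives
\begin{equation}\label{decz}
\|\pa_2z(t)\|_{\sigma-1}^2\lesssim\int_{t/2}^t\big(\cD_{\sigma-1}+t^{-1}\cD_\sigma\big)dt'\lesssim I_N^2\,t^{-(N-\sigma+1)}.
\end{equation}
Next take $a=|\xi|^\sigma$ in \eqref{MI2}. Since $\cG^a\approx\|V\|_\sigma^2\lesssim\cD_\sigma\approx\cD^a$,
\[
(\cG^a)'+c\cG^a\le C\big(\|\pa_2z\|_{\sigma-1}^2+\cD_{\sigma-1}+\cD_{N-1}\cG^a\big).
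\]
Gronwall's inequality on $[t/2,t]$, with \eqref{tails} and \eqref{decz}, yields $\|V(t)\|_\sigma^2\lesssim I_N^2t^{-(N-\sigma+1)}$ for $t\ge2$. For $t\le2$ we use \eqref{unifb}. Now \eqref{back} gives \eqref{rate2}.

(iii) We work in $x$, with the second axis along $\bn$. Let $k\in2\pi\mathbb Z^2$ satisfy $0<|k_2|\lesssim|k|^{-\gamma}$, where $k_2=\bn\cdot k$. Take
\[
U_0=U_*+(2\delta\cos(k\cdot x),\mathbf 0,0,\mathbf 0),
\]
so that $I_N\approx\delta|k|^N$. For the linearized system with these data, the $k$-th Fourier coefficients satisfy
\[
\frac d{dt}\big(R|\hat\varrho|^2+|\hat\bu|^2+\cv|\hat\theta|^2+|\hat\bh|^2\big)+2\mu|k|^2|\hat\bu|^2\le0 .
\]
Hence $\int_0^\infty|\hat\bu|^2dt\le R\delta^2/(2\mu|k|^2)$. The second identity in \eqref{lin} and the Cauchy--Schwarz inequality then give
\[
|(\hat\varrho-\hat h_2)(t_k)|\ge\frac\delta2\qquad\text{at}\quad t_k=\frac{\mu|k|^2}{2Rk_2^2}\gtrsim|k|^{2+2\gamma}.
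\]
For fixed $k$, Theorem \ref{th2}(i) shows that $U-U_*=O(\delta)$ in $H^3$, uniformly in time. So its $k$-th Fourier coefficient solves the linearized equations up to $O(\delta^2)$. If $\delta$ is small enough in terms of $k$, the nonlinear solution satisfies $|(\hat\rho-\hat H_2)(t_k,k)|\ge\delta/4$. Since $U_\infty$ has no Fourier mode at $k$,
\[
\|U(t_k)-U_\infty\|_\sigma\gtrsim|k|^{\sigma-N}I_N\gtrsim t_k^{-\frac{N-\sigma}{2(1+\gamma)}}I_N,\qquad\|\bn\cdot\nabla(\rho,\bH)(t_k)\|_{\sigma-1}\gtrsim t_k^{-1/2}|k|^{\sigma-N}I_N .
\]
The first inequality reverses \eqref{rate1}. For rational $\bn$ there are infinitely many admissible $k$ with $\gamma=0$, and the second inequality then reverses \eqref{rate2}. Letting $|k|\to\infty$ with $\delta|k|^N\to0$ completes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, {\it Fourier Analysis and Nonlinear Partial Differential Equations,} Springer, 2011.
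\bibitem{BCSW} R. Bianchini, T. Crin-Barat, L.-Y. Shou and S. Wang, {\it Sharp asymptotic stability of the IPM equation in $\mathbb R^2$ via isopycnal coordinates,} arXiv:2611.06241.
\bibitem{BJPW} R. Bianchini, M. J. Jo, J. Park and S. Wang, {\it Sharp asymptotic stability of the incompressible porous media equation,} arXiv:2505.05165.
\bibitem{CHZ} Y. Cai, B. Han and N. Zhao, {\it Global nonlinear stability of the 2D incompressible viscous non-resistive MHD under sheared magnetic field,} arXiv:2606.29160.
\bibitem{Dan} R. Danchin, {\it A Lagrangian approach for the compressible Navier--Stokes equations,} Ann. Inst. Fourier, \textbf{64} (2014), 753--791.
\bibitem{DPZ} S. Ding, R. Pan and Y. Zhu, {\it Global well-posedness of 2D incompressible MHD equations without magnetic diffusion,} arXiv:2505.15532.
\bibitem{GH} H. Grad and J. Hogan, {\it Classical diffusion in a tokomak,} Phys. Rev. Lett., \textbf{24} (1970), 1337--1340.
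\bibitem{HN} F. Hamel and N. Nadirashvili, {\it Shear flows of an ideal fluid and elliptic equations in unbounded domains,} Comm. Pure Appl. Math., \textbf{70} (2017), 590--608.
\bibitem{HMRW} D. Holm, J. Marsden, T. Ratiu and A. Weinstein, {\it Nonlinear stability of fluid and plasma equilibria,} Phys. Rep., \textbf{123} (1985), 1--116.
\bibitem{IKT} H. Inci, T. Kappeler and P. Topalov, {\it On the regularity of the composition of diffeomorphisms,} Mem. Amer. Math. Soc., \textbf{226} (2013), no. 1062.
\bibitem{JLX} Q. Jiu, J. Liu and Y. Xie, {\it Asymptotic stability for $n$-dimensional isentropic compressible MHD equations without magnetic diffusion,} arXiv:2402.09661.
\bibitem{Kaw} S. Kawashima, {\it Systems of a Hyperbolic-Parabolic Composite Type, with Applications to the Equations of Magnetohydrodynamics,} Ph.D. thesis, Kyoto University, 1984.
\bibitem{LLWX} L.-A. Li, Q. Li, J. Wu and X. Xu, {\it Global stability of 3D compressible non-resistive MHD: hidden damping and rational background fields,} arXiv:2609.14244.
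\bibitem{LXZ} Y. Li, H. Xu and X. Zhai, {\it Global smooth solutions to the 3D compressible viscous non-isentropic magnetohydrodynamic flows without magnetic diffusion,} J. Geom. Anal., \textbf{33} (2023), Paper No. 246.
\bibitem{Park} J. Park, {\it Stability analysis of the incompressible porous media equation and the Stokes transport system via energy structure,} arXiv:2403.14187.
\bibitem{QSWX} L. Qiao, J. Sun, J. Wu and F. Xu, {\it Global well-posedness for the 2D full compressible viscous non-resistive magnetohydrodynamic system,} arXiv:2611.25743.
\bibitem{QSWX3} L. Qiao, J. Sun, J. Wu and F. Xu, {\it Stabilization by a background magnetic field: global well-posedness of the full compressible viscous non-resistive MHD system without heat-conductivity,} arXiv:2609.01488.
\bibitem{WW} J. Wu and Y. Wu, {\it Global small solutions to the compressible 2D magnetohydrodynamic system without magnetic diffusion,} Adv. Math., \textbf{310} (2017), 759--888.
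\bibitem{WZhai} J. Wu and X. Zhai, {\it Global small solutions to the 3D compressible viscous non-resistive MHD system,} Math. Models Methods Appl. Sci., \textbf{33} (2023), 2629--2656.
\bibitem{WZ} J. Wu and Y. Zhu, {\it Global well-posedness for 2D non-resistive compressible MHD system in periodic domain,} J. Funct. Anal., \textbf{283} (2022), Paper No. 109602.
\bibitem{Zhu} Y. Zhu, {\it Global well-posedness of 2D non-resistive compressible MHD system,} arXiv:2605.22741.
\bibitem{ND} {\it Global nonlinear stability of the 2D incompressible viscous non-resistive MHD near a nondegenerate magnetic field,} preprint, arXiv:2612.43315.
\end{thebibliography}
\end{document}
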